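\documentclass[12pt]{amsart}
\usepackage{amssymb, latexsym}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\avg}[1]{\langle #1\rangle}

\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\diam}{diam}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Lipschitz points of quasiconformal maps in a null set]{A null set can contain a Lipschitz point\\ of every quasiconformal map}
\author{Claude}
\date{Autonomous unpublished manuscript}

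\begin{abstract}
In each dimension $d\geq 2$, there is a Cantor set $E$ of Lebesgue measure zero such that every quasiconformal map of $\R^d$ is Lipschitz at some point of $E$. In particular, no quasiconformal Jacobian blows up on $E$.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

A homeomorphism $f:\R^d\to\R^d$ is called \emph{$K$-quasiconformal} if it belongs to $W^{1,d}_{\rm loc}$ and
\begin{equation}
\|Df\|^d\leq K J_f\quad\text{almost everywhere},
\end{equation}
where $J_f=\det Df$ and $\|\cdot\|$ is the operator norm. We say that its Jacobian \emph{blows up} on a set $E$ if
$$
\lim_{r\to0}\frac{|f(B(x,r))|}{|B(x,r)|}=\infty\quad\text{for every }x\in E,
$$
where $|S|$ is the Lebesgue measure of $S$. This happens, for example, if $J_f$ has essential limit $\infty$ at each point of $E$.

By Lebesgue's differentiation theorem, such a set must have measure zero. Is every compact set of measure zero of this kind? The question is a basic case of the quasiconformal Jacobian problem \cite{BHS,DS}, and it was left open by the work of Bishop \cite{BishopA1,BishopQC} described below. We show that the answer is no.

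\begin{theorem}\label{T:1}
For each $d\geq2$ there is a Cantor set $E\subset[0,1]^d$ with $|E|=0$ that has the following property. For every $K\geq1$ and every $K$-quasiconformal $f:\R^d\to\R^d$, there is a point $x\in E$ such that
\begin{equation}\label{E:Lip}
|f(z)-f(x)|\leq C(d,K)\,\diam f([0,1]^d)\;|z-x|\quad\text{for all }z\in[0,1]^d.
\end{equation}
\end{theorem}

Kovalev and Maldonado \cite{KM} showed that a quasiconformal Jacobian can be made to blow up on any set of Hausdorff dimension less than one. In the opposite direction, Bishop \cite{BishopA1} built a planar carpet of area zero, together with a particular $A_1$ weight that tends to infinity on it and is not comparable to any quasiconformal Jacobian. The result closest to ours is in \cite{BishopQC}. There he found a number $K_0>1$ and a carpet of area zero all of whose $K_0$-quasiconformal images contain rectifiable curves; this prevents blow-up for maps with $K\leq K_0$. He also proved that this obstruction disappears for large $K$: some quasiconformal image of his carpet contains no rectifiable curve. Theorem~\ref{T:1} places no restriction on $K$ or on the dimension $d\geq 2$, and it excludes blow-up even along a sequence of radii.

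One consequence is that there are $A_1$ weights $w$ on $\R^d$, with $A_1$ constant as near to one as we please, for which even the inequality $J_f\geq w$ has no quasiconformal solution. To see this, take open sets $U_j\supset E$ with $|U_j|\leq 2^{-j}$, and let $g$ be the sum of their indicator functions. The Hardy--Littlewood maximal function $\cM g$ tends to infinity at $E$, and $(\cM g)^{1/2}\in A_1$ by \cite{CR}. By Jensen's inequality, the $A_1$ constant of $w=(\cM g)^\alpha$ tends to one as $\alpha\downarrow0$.

The same weight shows that the theorem has no analogue on the line. There $w\,dx$ is a doubling measure, so its primitive is a quasisymmetric map with infinite derivative on a prescribed null set. Nor can \eqref{E:Lip} be improved to differentiability in the plane, since every planar null set is a set of non-differentiability for some Lipschitz map $\R^2\to\R^2$ (see \cite{ACP}), and hence for a bi-Lipschitz perturbation of the identity.

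\subsection*{Acknowledgements}
The plan of the construction comes from Garnett, Killip, and Schul \cite{GKS}, who used it to make a doubling measure charge a rectifiable curve. As in their paper, a Riesz product selects a family of cubes, Cram\'er's method shows that the family is small, and such families are substituted into one another with summable losses. For them, the quantity that survives the substitutions is the mass of one measure. For us, it is an upper bound on the stretching of an arbitrary quasiconformal map.

The idea of pursuing a nearly maximal directional derivative (here, of $f^{-1}$) is familiar from Preiss's work \cite{Preiss} on differentiability. That of playing an oscillating constraint against extremal stretching goes back to Burago and Kleiner \cite{BK} and McMullen \cite{McM}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
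\subsection{The Stretch}

Let $Q_0=[0,1]^d$ and let $\cD_n$ be the family of closed dyadic subcubes of $Q_0$ with side $2^{-n}$. From now on, a \emph{cube} is a member of some $\cD_n$. We write $\ell(Q)$ for the side of $Q$ and $\avg{\cdot}_Q$ for the average over $Q$. Integrals with no stated domain are over $Q_0$. We may and will assume that $K$ is an integer.

We rely on three standard facts about $K$-quasiconformal maps of $\R^d$; see \cite{Heinonen,IM,Vaisala}. Here $\cof Df=J_f\,(Df)^{-T}$ is the cofactor matrix.
\begin{itemize}
\item[(F1)] We have $J_f>0$ a.e., and $|f(S)|=\int_S J_f$ for measurable $S$. Moreover, $f$ is quasisymmetric: if $|z-x|\leq r|z'-x|$, then $|f(z)-f(x)|\leq C(d,K,r)|f(z')-f(x)|$. Consequently, $(\diam f(Q))^d$ and $|f(Q)|$ are comparable, with constants depending on $d$ and $K$.
\item[(F2)] For $0<c_1<c_2<\infty$, the maps with $f(0)=0$ and $c_1\leq|f(Q_0)|\leq c_2$ form a compact set under locally uniform convergence. For each cube $Q$, the averages $\avg{J_f}_Q$ and $\avg{\cof Df}_Q$ are continuous on this set. (This is the weak continuity of minors; they are equi-integrable by \cite{Gehring}.)
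\item[(F3)] The rows of $\cof Df$ are divergence free as distributions.
\end{itemize}

Given such a map $f$, put
$$
a=\|\cof Df\|,\qquad J_Q=\avg{J_f}_Q,\qquad y_Q=\bigl\|\avg{\cof Df}_Q\bigr\|\leq\avg{a}_Q .
$$
Since $a$ is the product of the $d-1$ largest singular values of $Df$,
\begin{equation}\label{E:a pointwise}
K^{-1}\|Df\|^{d-1}\leq J_f^{1-1/d}\leq a\leq \|Df\|^{d-1}\leq KJ_f^{1-1/d}.
\end{equation}
It follows that there is a constant $A=A(d,K)\geq1$ such that
\begin{equation}\label{E:A}
A^{-1}J_Q^{1-1/d}\leq\avg{a}_Q\leq AJ_Q^{1-1/d}\quad\text{for every cube }Q.
\end{equation}
The upper bound is Jensen's inequality. For the lower bound, integrate $Df$ along segments parallel to an edge of $Q$ and use (F1) to get $\avg{\|Df\|}_Q\geq c(d,K)J_Q^{1/d}$; then apply \eqref{E:a pointwise} and Jensen's inequality again. We fix these constants once and for all. The letter $A$ always stands for $A(d,K)$, where $K$ belongs to the map under discussion.

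\begin{definition}
The \emph{stretch} of $f$ on the cube $Q$ is
$$
\psi(Q)=\min\bigl\{J_Q/y_Q,\ 4AJ_Q^{1/d}\bigr\},
$$
where the first entry is infinite if $y_Q=0$.
\end{definition}

The first entry is the important one: its reciprocal is the norm of the average of $D(f^{-1})$ over $f(Q)$. By \eqref{E:A},
\begin{equation}\label{E:psi}
A^{-1}J_Q^{1/d}\leq\psi(Q)\leq4AJ_Q^{1/d}.
\end{equation}
Multiplying $f$ by $\lambda>0$ multiplies both $\psi(Q)$ and $J_Q^{1/d}$ by $\lambda$. Next, $J_Q$ is the mean of $J_{Q'}$ over the dyadic children $Q'$ of $Q$, while $y_Q$ is at most the mean of $y_{Q'}$. Whichever entry gives the minimum, we conclude that
\begin{equation}\label{E:child}
\text{every cube $Q$ has a child $Q'$ with }\psi(Q')\leq\psi(Q).
\end{equation}
Following such children leads to a point where $f$ is Lipschitz. Our task is to steer this descent into a null set that is chosen before $f$.

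Let $T_Q$ be the map $x\mapsto x_Q+\ell(Q)x$ that carries $Q_0$ onto $Q$. Any statement about $Q_0$ can be transferred to $Q$ by applying it to $\ell(Q)^{-1}f\circ T_Q$, whose derivative is $Df\circ T_Q$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{The Pattern}

The factors of our Riesz product will be made from a function $\phi$ that oscillates about equally in all directions. When a unit vector $\tau$ has been specified, $V^\perp=V-(V\cdot\tau)\tau$ denotes the part of a vector $V$ orthogonal to it.

\begin{lemma}\label{L:pattern}
Given $0<\theta_0<1$, there is a function $\phi:Q_0\to[-1,1]$ with $\int\phi=0$, constant on the interior of each cube of some generation, for which the following hold. For every unit vector $\tau$ and every $\theta\in[\theta_0,1]$:

{\rm(a)} There is a function $\zeta\in C_c^\infty((0,1)^d)$ with
$$
\|\phi-\partial_\tau\zeta\|_2\leq C\theta^{1/2},\qquad \|\nabla\zeta\|_2\leq C\theta^{-1/2},\qquad\|\nabla\zeta\|_\infty\leq C/\theta_0.
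$$

{\rm(b)} There is a divergence free field $V\in C_c^\infty((0,1)^d;\R^d)$ with $\int\phi\,V\cdot\tau\geq\frac1{20}$ and
$$
\|V^\perp\|_2\leq C\theta^{1/2},\qquad\|V\|_2\leq C\theta^{-1/2},\qquad\|V\|_\infty\leq C/\theta_0.
$$
The constant $C$ depends only on $d$.
\end{lemma}

\begin{proof}
Partition the unit sphere into finitely many sets $\Sigma_j$ of positive measure and diameter at most $\theta_0/4$, and pick $\xi_j\in\Sigma_j$. Cut $Q_0$ into parallel slabs $S_j$ whose volumes are the normalized surface measures of the $\Sigma_j$, and set $\xi(x)=\xi_j$ for $x\in S_j$. Comparing with the spherical bands of half-widths $r/2$ and $3r/2$ about $\tau^\perp$, we get
\begin{equation}\label{E:bands}
C^{-1}r\leq\bigl|\{x\in Q_0:|\xi(x)\cdot\tau|\leq r\}\bigr|\leq Cr\quad\text{for }\tfrac12\theta_0\leq r\leq1 .
\end{equation}
This step requires $d\geq2$.

Choose a smooth function $0\leq\chi\leq\frac12$ that vanishes near the boundary of each slab and obeys $\int_{S_j}\chi^2>\frac15|S_j|$ for all $j$. Put
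$$
v=\omega^{-1}\chi\sin(\omega\,\xi\cdot x)\quad\text{and}\quad\phi_0=\chi\cos(\omega\,\xi\cdot x).
$$
As $\omega\to\infty$, we have $\nabla v-\phi_0\xi\to0$ uniformly, $\int\phi_0\to0$, and $\int_{S_j}\phi_0^2\to\frac12\int_{S_j}\chi^2$. Fix a large $\omega$, and obtain $\phi$ by averaging $\phi_0-\int\phi_0$ over the cubes of a sufficiently fine generation. Then $|\phi|\leq1$, $\int\phi=0$, and
\begin{equation}\label{E:phi}
|\nabla v-\phi\,\xi|\leq\tfrac1{100}\theta_0\ \text{ a.e.},\qquad\int_{S_j}\phi^2\geq\tfrac1{10}|S_j|.
\end{equation}

Now let $U=\{x\in Q_0:|\xi\cdot\tau|\leq\theta/2\}$, which is a union of slabs. By \eqref{E:bands}, $|U|$ is comparable to $\theta$. Summing over dyadic ranges of $|\xi\cdot\tau|$ also gives
$$
\int_{Q_0\setminus U}|\xi\cdot\tau|^{-2}\leq C/\theta .
$$

For (a), let $\zeta=v/(\xi\cdot\tau)$ outside $U$ and $\zeta=0$ on $U$. Outside $U$, \eqref{E:phi} gives $|\phi-\partial_\tau\zeta|\leq\theta_0/|\xi\cdot\tau|$ and $|\nabla\zeta|\leq2/|\xi\cdot\tau|$. The three estimates follow.

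For (b), let
$$
V=|U|^{-1}\bigl[(\xi\cdot\nabla v)\,\tau-(\tau\cdot\nabla v)\,\xi\bigr]
$$
on $U$, and $V=0$ elsewhere. This is divergence free because $\xi$ is constant on each slab. On $U$, the vector $|U|V$ lies within $\theta_0/50$ of $\phi\,[\tau-(\xi\cdot\tau)\xi]$. Hence $|V|\leq2/|U|$, $|V^\perp|\leq\theta/|U|$, and
$$
\int\phi\,V\cdot\tau\geq\tfrac34\cdot\tfrac1{10}-\tfrac1{50}>\tfrac1{20}.
$$
As $|U|$ is comparable to $\theta$, this proves (b).
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{The Basic Step}

In this subsection and the next, $\eps\in(0,\frac12]$ is fixed, and we consider only maps with $K\leq1/\eps$. Set
$$
\Lambda=3/\eps\qquad\text{and}\qquad R=\max_{K\leq1/\eps}\bigl(8A(d,K)/\eps\bigr)^d .
$$
We need two further parameters, a large $p\geq4$ and a small $s>0$, to be chosen in that order. Let $h$ be the $C^1$ function on $[0,\infty)$ that is affine on $[R,\infty)$ and satisfies
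$$
h(r)=r+\kappa r^p\quad\text{for }0\leq r\leq R,\qquad\text{where }\kappa=\eps p^{-2}R^{-p}.
$$
Then $h$ is convex, $1\leq h'\leq1+\eps$, and $r\leq h(r)\leq(1+\eps)r$. Take $\phi$ from Lemma~\ref{L:pattern} with $\theta_0=\eps p^{-1}R^{-p}$, and define
\begin{equation}\label{E:rho}
\rho=1+s\phi-\Lambda s^2 .
\end{equation}
We always take $s$ so small that $|\rho-1|\leq\eps$.

\begin{definition}
A cube $Q$ is \emph{$t$-low} for $f$ if
$$
J_Q\leq t\,h(y_Q)\qquad\text{or}\qquad J_Q\leq\bigl(\tfrac{t}{4A}\bigr)^d.
$$
It is \emph{high} if $J_Q\geq(16A)^d$.
\end{definition}

Directly from the definitions,
\begin{equation}\label{E:low}
\psi(Q)\leq t\ \implies\ Q\text{ is $t$-low}\ \implies\ \psi(Q)\leq(1+\eps)t .
\end{equation}
The next lemma is the heart of the matter. It allows us to replace $t$ by $t\rho$, although the mean of $\rho$ falls short of one by a large multiple of its variance.

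\begin{lemma}\label{L:main}
The parameters $p$ and $s$ can be chosen, in terms of $d$ and $\eps$ alone, so that the following holds. Let $f$ be $K$-quasiconformal with $K\leq1/\eps$, let $t\in[\eps,2]$, and suppose that $Q_0$ is $t$-low. Then
\begin{equation}\label{E:gain}
J_f<t\rho\,h(a)
\end{equation}
on a subset of $Q_0$ of positive measure that meets no high cube.
\end{lemma}

\begin{proof}
In this proof, $c$ and $C$ denote positive constants that depend only on $d$ and $\eps$. Constants written $C_p$ may also depend on $p$. None of them depends on $s$, $t$, or $f$.

Suppose that the conclusion fails, so that $\sigma:=J_f-t\rho h(a)$ is non-negative a.e.\ outside the high cubes. On a high cube $P$, \eqref{E:A} gives
$$
\int_Pt\rho h(a)\leq8\int_Pa\leq\tfrac12\int_PJ_f,
$$
and so $\int_P|\sigma|\leq\frac32\int_PJ_f\leq3\int_P\sigma$. Summing over the maximal high cubes and adding the rest of $Q_0$, we obtain
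\begin{equation}\label{E:sigma}
\int|\sigma|\leq3\int\sigma .
\end{equation}
In particular $J_{Q_0}\geq\frac t2\int a$, which by \eqref{E:A} forces $J_{Q_0}\geq(\frac t{2A})^d$. Thus $Q_0$ must be $t$-low for the first of the two possible reasons. Writing $y=y_{Q_0}$, we have
\begin{equation}\label{E:hyp}
\bigl(\tfrac{\eps}{2A}\bigr)^d\leq J_{Q_0}\leq t\,h(y)\leq4y\leq 4AJ_{Q_0}^{1-1/d}.
\end{equation}
These inequalities imply $2/R\leq y\leq R/2$. Define $\theta>0$ by $\theta^2=\kappa p^2y^p$. Then $\theta_0\leq\theta/p\leq\theta\leq1$. Since $(1-1/p)^{p-2}\geq 1/3$, we also have
\begin{equation}\label{E:h}
h''(r)\geq c\,\theta^2\ \text{ for }|r-y|\leq\frac yp,\qquad 0\leq h'(y)-\frac{h(y)}y\leq\frac{C\theta^2}p .
\end{equation}
The factor $1/p$ in the last inequality will produce the contradiction.

\smallskip
\emph{Step 1: pointwise estimates.} Write $M=\cof Df$ and choose unit vectors $e$ and $\tau$ with $\int e\cdot M\tau=y$. Put
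$$
b=e\cdot M\tau,\qquad X=M^Te,\qquad u=e\cdot f .
$$
Then $|b|\leq a$, $\int b=y$, and $X=b\tau+X^\perp$. The field $X$ is divergence free by (F3). We also have
\begin{equation}\label{E:algebra}
\begin{gathered}
J_f=X\cdot\nabla u=b\,\partial_\tau u+X^\perp\cdot(\nabla u)^\perp,\\
|X^\perp|\leq\sqrt{a^2-b^2},\qquad |b|\,|(\nabla u)^\perp|\leq\|Df\|\sqrt{a^2-b^2}.
\end{gathered}
\end{equation}
The first two statements follow from $M\,Df^T=J_fI$ and $|X|\leq a$. For the third, write $M\tau=be+Y$, so that $|Y|^2\leq a^2-b^2$, and apply $Df^T$ to get $b\nabla u=J_f\tau-Df^TY$.

We measure the departure of $f$ from an affine map by
\begin{align*}
G&=h(a)-h(y)-h'(y)(b-y)\\
&=\bigl[h(a)-h(y)-h'(y)(a-y)\bigr]+h'(y)(a-b).
\end{align*}
Both terms on the second line are non-negative. With $t'=t\,h(y)/y\in[\eps,4]$, we claim that almost everywhere on $Q_0$,
\begin{align}
\theta|b-y|+|X^\perp|+|(\nabla u)^\perp|&\leq C\sqrt G+C_pG,\label{E:pt1}\\
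|\partial_\tau u-t'\rho|&\leq C\,\frac\theta p\sqrt G+C_p\bigl(G+|\sigma|\bigr).\label{E:pt2}
\end{align}

By \eqref{E:a pointwise}, both left-hand sides are at most $C(1+a)$. If $|a-y|>y/p$, then \eqref{E:h} and convexity give $G\geq c\,\theta^2(y/p)|a-y|$. If $|a-y|\leq y/p$ but $a-b>y/4$, then $a\leq R$ and $G\geq y/4$. In either case $1+a\leq C_pG$, and the claim holds.

In the remaining case, $|a-y|\leq y/p$ and $y/2\leq b\leq a\leq R$. Here $\|Df\|\leq C$, and \eqref{E:h} gives
$$
G\geq c\,\theta^2(a-y)^2+(a-b).
$$
Therefore $\theta|b-y|\leq C\sqrt G+G$ and, by \eqref{E:algebra}, $|X^\perp|+|(\nabla u)^\perp|\leq C\sqrt G$. This proves \eqref{E:pt1}. Next, rewrite the definition of $G$ as
$$
h(a)=\frac{h(y)}y\,b+\Bigl[h'(y)-\frac{h(y)}y\Bigr](b-y)+G .
$$
Combining this with $J_f=t\rho h(a)+\sigma$ and \eqref{E:algebra}, we find
$$
b\,(\partial_\tau u-t'\rho)=t\rho\Bigl[h'(y)-\frac{h(y)}y\Bigr](b-y)+t\rho\,G+\sigma-X^\perp\cdot(\nabla u)^\perp .
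$$
As $b\geq1/R$, \eqref{E:pt2} follows from \eqref{E:h} and the bounds just obtained.

\smallskip
\emph{Step 2: an upper bound.} Let $\Delta=\int(G+|\sigma|)$, which is finite. Since $\phi$ and $b-y$ both have mean zero,
$$
\int\rho\,h(a)=\int\rho\,G+(1-\Lambda s^2)h(y)+s\,h'(y)\int\phi\,(b-y).
$$
By \eqref{E:hyp}, $\int\sigma\leq t\,h(y)-t\int\rho\,h(a)$. Hence
$$
\int\sigma+t\int\rho\,G\leq t\Lambda s^2h(y)-ts\,h'(y)\int\phi\,(b-y),
$$
and \eqref{E:sigma} turns this into
\begin{equation}\label{E:Delta1}
\Delta\leq Cs^2+Cs\,\Bigl|\int\phi\,(b-y)\Bigr| .
\end{equation}
Take $\zeta$ from Lemma~\ref{L:pattern}(a), for the present $\tau$ and $\theta$. The field $X-y\tau=(b-y)\tau+X^\perp$ is divergence free, so
$$
\int\phi\,(b-y)=\int(\phi-\partial_\tau\zeta)(b-y)-\int\nabla\zeta\cdot X^\perp .
$$
Insert \eqref{E:pt1}, using Cauchy--Schwarz on the terms containing $\sqrt G$ and the $L^\infty$ bounds on the others. This shows that the right-hand side has modulus at most $C\theta^{-1/2}\Delta^{1/2}+C_p\Delta$. Thus \eqref{E:Delta1} becomes
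$$
\Delta\leq Cs^2+Cs\,\theta^{-1/2}\Delta^{1/2}+C_ps\,\Delta .
$$
If $s$ is small enough in terms of $p$, the last term can be absorbed. Since $\theta\leq1$, we obtain
\begin{equation}\label{E:Delta2}
\Delta\leq Cs^2/\theta .
\end{equation}

\smallskip
\emph{Step 3: the contradiction.} Take $V$ from Lemma~\ref{L:pattern}(b), with the smaller angle $\theta/p$ in place of $\theta$. Being compactly supported and divergence free, $V$ satisfies $\int V=0$ and $\int V\cdot\nabla u=0$. Consequently,
$$
\frac{\eps s}{20}\leq\int t'\rho\,V\cdot\tau=\int(t'\rho-\partial_\tau u)\,V\cdot\tau-\int V^\perp\cdot(\nabla u)^\perp .
$$
We estimate these two integrals as in Step 2, using \eqref{E:pt2} and \eqref{E:pt1} respectively, and then apply \eqref{E:Delta2}:
$$
\frac{\eps s}{20}\leq C\Bigl(\frac\theta p\Bigr)^{1/2}\Delta^{1/2}+C_p\Delta\leq\frac{Cs}{\sqrt p}+C_ps^2 .
$$
This is false if we first choose $p$ large and then $s$ small.
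\end{proof}

\begin{remark}
The curvature of $h$ has two effects. It penalizes oscillation of $b$, which gives Step 2. It also lets oscillation of $b$ substitute for oscillation of $\partial_\tau u$, which works against Step 3. By \eqref{E:h}, a high power makes the first effect dominate the second.
\end{remark}

We now fix $p$ and $s$ as in Lemma~\ref{L:main}. Compactness allows us to detect \eqref{E:gain} at a scale that does not depend on $f$. If $\rho$ is constant on the interior of $Q$, we write $\rho_Q$ for its value there.

\begin{lemma}\label{L:step}
There is an integer $n=n(d,\eps)$ such that $\rho$ is constant on the interior of each cube in $\cD_n$ and the following holds. Under the hypotheses of Lemma~{\rm\ref{L:main}}, there is a cube $Q\in\cD_n$ that is $t\rho_Q$-low, lies in the interior of $Q_0$, and is contained in no high cube.
\end{lemma}

\begin{proof}
Call $Q$ a \emph{witness} for the pair $(f,t)$ if it lies in the interior of $Q_0$, it is contained in no high cube, $\rho$ is constant on its interior, and
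\begin{equation}\label{E:witness}
J_Q<t\rho_Q\,h(y_Q).
\end{equation}
Every pair obeying the hypotheses has a witness. Indeed, the set supplied by Lemma~\ref{L:main} contains a Lebesgue point of $J_f$ and $\cof Df$ that lies on the boundary of no cube, and any small enough cube containing this point will do.

Moreover, each witness has a child that is a witness. For $h(\|\cdot\|)$ is convex, so some child $Q'$ inherits \eqref{E:witness}. Then $J_{Q'}<8y_{Q'}$, and \eqref{E:A} shows that $Q'$ is not high. It therefore suffices to find witnesses of bounded generation. In doing so we may fix $K$, which takes only finitely many values, and assume that $f(0)=0$.

Let $\cF$ be the set of pairs $(f,t)$ that obey the hypotheses and have $J_{Q_0}\geq(\frac\eps{8A})^d$. By \eqref{E:psi} and \eqref{E:low}, they also have $J_{Q_0}\leq(4A)^d$, so $\cF$ is compact by (F2). That a given cube is a witness amounts to finitely many strict inequalities, and so is an open condition on $(f,t)$, again by (F2). Hence finitely many cubes supply witnesses for all of $\cF$.

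Finally, suppose $J_{Q_0}<(\frac\eps{8A})^d$, and choose $\lambda>2$ with $\lambda^dJ_{Q_0}=(\frac\eps{4A})^d$. Then $(\lambda f,t)\in\cF$. Any witness $Q$ for this pair is a witness for $(f,t)$, because $h(\lambda^{d-1}y_Q)\leq2\lambda^{d-1}y_Q\leq\lambda^dh(y_Q)$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{The Building Blocks}

Extend $\rho$ to be $\Z^d$-periodic and form the Riesz products
$$
t_0=1,\qquad t_j(x)=\prod_{i=0}^{j-1}\rho(2^{in}x).
$$
The function $t_j$ is constant on the interior of each cube in $\cD_{jn}$, and we refer to this constant as its value on the cube. Different factors depend on different binary digits of $x$, so they are independent and identically distributed on $Q_0$.

As in \cite{GKS}, we bound large deviations by an exponential moment. Since $\rho\leq\exp\{s\phi-\Lambda s^2\}$, $|\phi|\leq1$, and $\int\phi=0$,
$$
\int\rho^\Lambda\leq \exp\{-\Lambda^2s^2\}\cosh(\Lambda s)\leq \exp\{-\tfrac12\Lambda^2s^2\}.
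$$
Thus $t_j^\Lambda$ is a positive supermartingale. The maximal inequality and Chebyshev's inequality give
\begin{equation}\label{E:deviation}
\begin{aligned}
\bigl|\{x\in Q_0:\sup\nolimits_jt_j>1+\eps\}\bigr|&\leq(1+\eps)^{-\Lambda}\leq\tfrac18,\\
\bigl|\{x\in Q_0:t_m\geq\eps\}\bigr|&\leq\eps^{-\Lambda}\exp\{-\tfrac12m\Lambda^2s^2\}\leq\tfrac18,
\end{aligned}
\end{equation}
where we fix $m=m(d,\eps)\geq1$ large enough for the last inequality to hold.

\begin{definition}
Let $\cG$ consist of those cubes in $\cD_{mn}$ that lie in the interior of $Q_0$ and on which
$$
\max_{j\leq m}t_j>1+\eps\qquad\text{or}\qquad t_m\geq\eps .
$$
Writing $Q^*=T_Q([\frac14,\frac12]^d)$, we set
$$
\cK(\eps)=\cG\ \cup\ \bigl\{Q^*:Q\in\cD_{mn}\setminus\cG\bigr\}.
$$
\end{definition}

The family $\cK(\eps)$ has more than one member. Its cubes have disjoint interiors and lie in the interior of $Q_0$. By \eqref{E:deviation},
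\begin{equation}\label{E:volume}
\sum_{Q\in\cK(\eps)}|Q|\leq\tfrac18+\tfrac18+4^{-d}\leq\tfrac12 .
\end{equation}

\begin{lemma}[The stretch on $\cK(\eps)$]\label{L:block}
Let $f$ be $K$-quasiconformal, and suppose that
\begin{equation}\label{E:eps K}
K\eps\leq1\qquad\text{and}\qquad32A^2\eps\leq1 .
\end{equation}
Then there is a cube $Q\in\cK(\eps)$ with
$$
\psi(Q)\leq(1+\eps)^3\,\psi(Q_0)
$$
and such that $J_P^{1/d}\leq16A\,\psi(Q_0)$ for every cube $P\supseteq Q$.
\end{lemma}

\begin{proof}
Multiply $f$ by a constant so that $\psi(Q_0)=1$. Then $P_0:=Q_0$ is $t_0$-low. Suppose we have found a $t_j$-low cube $P_j\in\cD_{jn}$, where $t_j$ is evaluated on $P_j$. If $j<m$ and $\eps\leq t_j\leq1+\eps$, we apply Lemma~\ref{L:step} inside $P_j$. This gives a $t_{j+1}$-low cube $P_{j+1}\in\cD_{(j+1)n}$ in the interior of $P_j$, with no high cube between the two (inclusive). Otherwise we stop.

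Let $j$ be the index at which we stop. Then $j\geq1$ and $t_j\leq(1+\eps)^2$, and no high cube contains $P_j$. Use \eqref{E:child} to descend from $P_j$ to a cube $Q'\in\cD_{mn}$. By \eqref{E:low}, each cube $P$ met on the way, including $Q'$, satisfies
\begin{equation}\label{E:descent}
\psi(P)\leq(1+\eps)t_j\leq(1+\eps)^3\leq4,
\end{equation}
and so $J_P^{1/d}\leq4A$. If $Q'\in\cG$, we take $Q=Q'$.

Suppose instead that $Q'\notin\cG$. As $Q'$ lies in the interior of $Q_0$, we must have $\max_{i\leq m}t_i\leq1+\eps$ and $t_m<\eps$ on $Q'$. The stopping rule then forces $t_j<\eps$, whether or not $j=m$. Hence $\psi(Q')\leq2\eps$ by \eqref{E:descent}. Take $Q=(Q')^*$. Every cube $P$ with $Q\subseteq P\subseteq Q'$ has
$$
J_P^{1/d}\leq4J_{Q'}^{1/d}\leq4A\,\psi(Q')\leq8A\eps .
$$
In particular, $\psi(Q)\leq32A^2\eps\leq1$ by \eqref{E:psi} and \eqref{E:eps K}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
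\subsection{The Set}

We now substitute the blocks $\cK(2^{-l})$ into one another. Let $\cK_0=\{Q_0\}$ and
$$
\cK_l=\bigl\{T_Q(Q'):Q\in\cK_{l-1},\ Q'\in\cK(2^{-l})\bigr\}\quad\text{for }l\geq1 .
$$
Our set is
\begin{equation}
E=\bigcap_{l\geq0}\ \bigcup_{Q\in\cK_l}Q .
\end{equation}
Its construction depends on nothing but $d$. The next two propositions together give Theorem~\ref{T:1}.

\begin{proposition}[The size of $E$]
The set $E$ is a Cantor set, and $|E|=0$.
\end{proposition}

\begin{proof}
As a decreasing intersection of non-empty compact sets, $E$ is non-empty and compact. By \eqref{E:volume}, $|E|\leq2^{-l}$ for every $l$. The interiors of the cubes in $\cK_l$ are disjoint and cover $E$, and their diameters tend to zero as $l\to\infty$. So $E$ is totally disconnected. Each of these interiors meets $E$ and contains at least two cubes of $\cK_{l+1}$, so $E$ has no isolated points.
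\end{proof}

\begin{proposition}[The Lipschitz point]\label{P:point}
Every $K$-quasiconformal map $f$ satisfies \eqref{E:Lip} at some point $x\in E$.
\end{proposition}

\begin{proof}
Choose $k=k(d,K)\geq1$ so that \eqref{E:eps K} holds for $\eps=2^{-l}$ whenever $l>k$. Pick any $Q_k\in\cK_k$. Its volume is bounded below in terms of $d$ and $K$, so
\begin{equation}\label{E:final}
J_P^{1/d}\leq C(d,K)\diam f(Q_0)
\end{equation}
for every cube $P\supseteq Q_k$. By \eqref{E:psi}, $\psi(Q_k)$ obeys a bound of the same form.

Repeated use of Lemma~\ref{L:block} gives cubes $Q_k\supset Q_{k+1}\supset\cdots$, with $Q_l\in\cK_l$, such that
$$
\psi(Q_l)\leq\psi(Q_k)\prod_{i=k+1}^l(1+2^{-i})^3\leq 27\,\psi(Q_k),
$$
and such that $J_P^{1/d}\leq16A\,\psi(Q_l)$ whenever $Q_{l+1}\subseteq P\subseteq Q_l$. The cubes $Q_l$ shrink to a point $x\in E$. After enlarging the constant, we conclude that every generation contains a cube $P\ni x$ satisfying \eqref{E:final}.

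Given $z\in Q_0\setminus\{x\}$, choose such a $P$ with $\ell(P)$ comparable to $|z-x|$. By (F1),
$$
|f(z)-f(x)|\leq C(d,K)\diam f(P)\leq C'(d,K)\,J_P^{1/d}\,|z-x| .
$$
Together with \eqref{E:final}, this is \eqref{E:Lip}.
\end{proof}

The descent in Proposition~\ref{P:point} may begin from any cube of any sufficiently late family $\cK_k$, so the Lipschitz points of each quasiconformal map are in fact dense in $E$. Since $E$ contains no curves, our argument does not decide the companion question suggested by \cite{BishopQC}: whether some compact null set has a rectifiable curve in each of its quasiconformal images.

\end{document}
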